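\documentclass[envcountsame]{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,enumerate,url}

\newcommand{\nat}{\mathbb{N}}
\newcommand{\zint}{\mathbb{Z}}
\newcommand{\rat}{\mathbb{Q}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\ZVASS}{$\zint$-VASS}
\newcommand{\ZRM}{$\zint$-RM}

\begin{document}

\title{Integer Vector Addition Systems with Resets and Multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
  Haase and Halfon proved that reachability and coverability are
  $\NP$-complete for integer vector addition systems with states and
  resets. We show that the $\NP$ upper bound survives when one of the
  counters may be multiplied by arbitrary integers, provided that the
  target only asks for a lower bound on this counter. Reachability sets
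  are then no longer semi-linear, and shortest witnesses can be doubly
  exponentially long. The result is sharp: the problem becomes
  undecidable if the target prescribes the exact value of the
  multiplying counter, or if there is a second such counter. We also
  settle the two dimensions that Haase and Halfon left open for systems
  in which all counters may be multiplied. Coverability is
  $\PSPACE$-complete in dimension two and undecidable in dimension three.
\end{abstract}

\section{Introduction}

An integer vector addition system with states (\ZVASS) is a finite
automaton whose transitions add constants to counters that range over
$\zint$. The reachability problem asks for a run between two given
configurations. The coverability problem asks for a run that ends in a
given control state with every counter at least as large as a given
value. Haase and Halfon~\cite{HH14} proved that both problems are
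$\NP$-complete, and that they remain so if transitions can reset
counters to zero. Their proof defines the reachability relation by a
short existential formula of Presburger arithmetic.

A reset is a multiplication by zero, so it is natural to ask which other
multiplications can be afforded. Updates $x\mapsto ax+b$ with arbitrary
$a,b\in\zint$ give integer register machines (\ZRM) with diagonal
matrices. For those, reachability is undecidable with two counters by an
argument of Reichert, and hence coverability is undecidable with
four~\cite{HH14}. The appendix of the full version of~\cite{HH14} leaves
coverability open in dimensions two and three. It also asks whether a
decidable class lies between resets and arbitrary diagonal matrices.

\subsubsection*{Our contribution.}
Call a counter a \emph{reset counter} if it is only ever multiplied by
$0$ or $1$, and a \emph{multiplying counter} otherwise. A reset counter
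that is never reset is \emph{additive}. Our main result extends the
$\NP$ upper bound of~\cite{HH14}, which is the case without a
multiplying counter.

\begin{theorem}\label{thm:np}
  Coverability is $\NP$-complete for diagonal \ZRM\ with one multiplying
  counter and arbitrarily many reset counters. This remains true if the
  target prescribes the exact values of some or all reset counters.
\end{theorem}

The Presburger approach does not apply here. A counter that starts at
$-1$, is doubled $k$ times and is then incremented $s$ times ends up
non-negative iff $s\ge 2^k$. Since additive counters can record $k$ and
$s$, the coverable targets do not form a semi-linear set, and witnesses
may need doubly exponential length. We show instead that the best order
in which to take a given multiset of transitions follows a linear path
scheme of polynomial size (Theorem~\ref{thm:flat}). Neither restriction
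in Theorem~\ref{thm:np} can be dropped.

\begin{theorem}\label{thm:sharp}
  Reachability is undecidable for diagonal \ZRM\ with one multiplying and
  four additive counters. Coverability is undecidable with two
  multiplying and five additive counters.
\end{theorem}

Finally, we determine the dimension at which coverability becomes
undecidable when there is no restriction on the multipliers.

\begin{theorem}\label{thm:dim}
  Coverability for diagonal \ZRM\ is $\PSPACE$-complete in dimension two.
  It is undecidable in dimension three, even if all multipliers are $1$
  or $2$.
\end{theorem}

\subsubsection*{Related Work.}
Chistikov, Haase and Halfon~\cite{CHH18} extended the $\NP$ bound for
resets to commutative context-free control. Kucharek and
Hofman~\cite{KH26} obtained $\NP$ bounds for transfers whose transfer
graph is suitably restricted. In both extensions the update matrices
generate a finite monoid. Blondin, Haase, Mazowiecki and
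Raskin~\cite{BHMR21} showed that finite monoids always give semi-linear
reachability relations; see~\cite{BHKST20,AGLSW26} for quantitative
results on such monoids. Blondin and Raskin~\cite{BR21} classified the
matrix classes that are closed under renaming and adding counters. Among
those, reachability is $\PSPACE$-hard as soon as there is a matrix other
than a reset. The class in Theorem~\ref{thm:np} is not closed under
renaming, and its monoids are in general infinite.

For a single counter with affine updates, reachability is in $\PSPACE$
by work of Finkel, G\"oller and Haase~\cite{FGH13}, and $\PSPACE$-hard
by work of Jaax and Kiefer~\cite{JK20}. The value of such a counter is a
rescaled discounted sum. Threshold problems for discounted sums along
paths, without constraints from further counters, are treated for
instance in~\cite{FLW20}. Kawase, Makino and Seimi~\cite{KMS16} study
the best order in which to compose given affine functions. For
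increasing functions the answer is to sort them, and
Theorem~\ref{thm:flat} may be seen as a counterpart in the presence of
control states. Linear path schemes are a standard tool for vector
addition systems~\cite{LS04}, and setting aside a counter once it is
large enough goes back to Rackoff~\cite{Rac78}. Theorem~\ref{thm:sharp}
is derived from a result of Endrullis, Shallit and Smith~\cite{ESS17}.
That the relation $y=x\cdot 2^z$ together with addition leads to
undecidability is known from Pheidas~\cite{Phe87}.

\section{Preliminaries}\label{sec:prelim}

We fix notation, reduce to positive multipliers, and collect two facts
about a single counter. The proofs of the three lemmas in this section
are in the appendix. Numbers are encoded in binary throughout.

\subsubsection*{Linear Diophantine Equations.}
We use the following bound of Pottier~\cite{Pot91}. Let
$C\vec{k}=\vec{c}$ be a system of at most $d$ equations over $\zint$ in
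which the absolute values in every row of $(C\mid\vec{c})$ sum to at
most $S$. Then every solution over $\nat$ is the sum of one solution of
$C\vec{k}=\vec{c}$ and finitely many solutions of $C\vec{k}=\vec{0}$,
all of them over $\nat$ and of $1$-norm at most $(1+S)^d$.

\subsubsection*{Diagonal Register Machines.}
A \emph{diagonal \ZRM} of dimension $d$, or \emph{machine}, has a finite
set $Q$ of states and a finite set of transitions
$(p,\vec{a},\vec{b},q)\in Q\times\zint^d\times\zint^d\times Q$. Such a
transition leads from the configuration $p(\vec{v})$ to $q(\vec{v}')$,
where $\vec{v}'(i)=\vec{a}(i)\vec{v}(i)+\vec{b}(i)$. We call the
$\vec{a}(i)$ \emph{multipliers} and the $\vec{b}(i)$ \emph{offsets}.
Given $q(\vec{v})$ and $q'(\vec{v}')$, \emph{reachability} asks whether
$q(\vec{v})\to^* q'(\vec{v}')$, and \emph{coverability} asks whether
$q(\vec{v})\to^* q'(\vec{w})$ for some $\vec{w}\ge\vec{v}'$.

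A \emph{path} is a sequence of transitions with matching states. Its
\emph{factors} are its contiguous parts, and its \emph{positions} are
the points before, between and after its transitions. A \emph{cycle} is
a non-empty path that ends where it starts. A path or cycle is
\emph{simple} if it repeats no state, except for the two ends of a
cycle.

A machine is \emph{positive} if all multipliers are at least $1$. An
instance is \emph{normal} if its machine is positive, its source is
$q_0(\vec{0})$, its target is $q_f(\vec{0})$, and no transition leaves
$q_f$. The next lemma combines the guessing of last resets
from~\cite{HH14} with the backward bookkeeping of~\cite{BHMR21}. It
applies whether a counter is compared with its target by $=$ or by $\ge$.

\begin{lemma}\label{lem:normal}
  In every fixed dimension, an instance can be turned in polynomial time
  into an equivalent normal instance of the same dimension. Instances of
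  arbitrary dimension with at most one multiplying counter reduce in
  non-deterministic polynomial time to normal instances in which all
  counters but one are additive.
\end{lemma}

\subsubsection*{A Single Counter.}
Consider a positive machine with $n$ states, multipliers at most $A\ge2$
and offsets of absolute value at most $B\ge 1$. We put $H=nB$. Fix a
counter. A path $\pi$ acts on it as $x\mapsto a(\pi)x+b(\pi)$. We call
$\pi$ \emph{additive} if $a(\pi)=1$ and \emph{multiplying} otherwise.
The \emph{value} of $\pi$ is $\val(\pi)=b(\pi)/a(\pi)$. Thus $\pi$ maps
$x$ to $a(\pi)(x+\val(\pi))$, and
\begin{equation}\label{eq:val}
  \val(\pi\pi')=\val(\pi)+\val(\pi')/a(\pi).
\end{equation}
Simple paths and simple cycles have $|\val(\pi)|\le H$. A \emph{pump} is
an additive cycle with $b>0$. Decomposing it into simple cycles shows
that every pump contains the transitions of a simple pump.

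\begin{lemma}\label{lem:drift}
  If no factor of $\pi$ is a pump, then $\val(\pi)\le 2H$. This also
  holds for rational offsets.
\end{lemma}

The next lemma is a variant of the algorithm of~\cite{FGH13} for
machines with exponentially many states.

\begin{lemma}\label{lem:succinct}
  Consider positive one-counter machines whose states and numbers have
  $\ell$ bits and whose transitions can be recognised in space polynomial
  in $\ell$. For configurations of $\ell$ bits, reachability and
  coverability are decidable in space polynomial in $\ell$. The same
  holds for coverability with $\le$ in place of $\ge$.
\end{lemma}

\section{Coverability with One Multiplying Counter is in NP}

In this section we prove Theorem~\ref{thm:np}. The lower bound is
in~\cite{HH14}. For the upper bound, Lemma~\ref{lem:normal} lets us
assume a normal instance in which only the first counter is multiplied.
Adding decrementing loops at $q_f$, we may also assume that all other
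counters must reach exactly zero. The symbols $a$, $b$ and $\val$ refer
to the first counter, $\vec{c}(\pi)\in\zint^{d-1}$ is the effect of
$\pi$ on the others, and $m$ is the number of transitions. We are
looking for a \emph{witness}: a path $\pi$ from $q_0$ to $q_f$ with
$\vec{c}(\pi)=\vec{0}$ and $\val(\pi)\ge0$.

A \emph{rearrangement} of $\pi$ is a path with the same first and last
state that uses every transition as often as $\pi$ does. It has the same
$a$ and the same $\vec{c}$. A path is \emph{optimal} if no rearrangement
has a larger value. By~\eqref{eq:val}, factors of optimal paths are
optimal. Our first aim is to show that optimal paths have little freedom.

\begin{definition}
  A path is \emph{level} if there is $h\colon Q\to\rat$ such that
  $a(e)h(p)+b(e)=h(q)$ for every transition $e$ on it, where $e$ leads
  from $p$ to $q$. A path is \emph{rigid} if it is additive or level. A
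  path is \emph{calm} if every additive cycle that is a factor of it has
  $b=0$.
\end{definition}

A level path from $p$ to $q$ maps $h(p)$ to $h(q)$. Hence all
rearrangements of a rigid path have the same value. Single transitions
are rigid. Applying Lemma~\ref{lem:drift} to the counter and to its
negation shows that every factor of a calm path has $|\val|\le 2H$.

Let $L\ge 1$ be least such that
\begin{equation}\label{eq:L}
  (n+1)(A+1)^{n+1}\eta<1,\qquad\text{where } \eta=2^{-L}\cdot 2H(nL+2m+2).
\end{equation}
Then $L$ is polynomial in the size of the machine. The idea behind the
next lemma is that the value of a suffix is almost determined by its
next $L$ multiplications. If these could be chosen better at one visit
of a state than at another, we could copy the better choice.

\begin{lemma}\label{lem:calm}
  Every calm optimal path $\sigma$ is a concatenation of at most
  $(m(L+1)+1)(2L+3)$ rigid paths.
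\end{lemma}

\begin{proof}
  Mark the last $L+1$ occurrences of every transition in $\sigma$, or all
  of them if there are fewer. There are at most $m(L+1)$ marks, and hence
  at most $m(L+1)+1$ maximal unmarked factors. One with fewer than $L$
  multiplying transitions is a concatenation of at most $2L+1$ rigid
  paths. Write any other as $uv$, where $v$ is the shortest suffix with
  $L$ multiplying transitions. Then $v$ consists of at most $2L$ rigid
  paths, so it suffices to show that $u$ is level.

  Let $\sigma_t$ be the suffix of $\sigma$ from position $t$. We claim
  that
  \begin{equation}\label{eq:close}
    |\val(\sigma_t)-\val(\sigma_{t'})|\le\eta
  \end{equation}
  whenever $t$ and $t'$ are positions of $u$ with the same state.

  Write $\sigma_{t'}=\alpha'\rho$, where $\alpha'$ ends with the $L$-th
  multiplying transition. Then $\alpha'$ lies inside $uv$. As $\sigma$ is
  calm, we can cut cycles with $b=0$ out of the maximal additive factors
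  of $\alpha'$ until these are simple. The resulting path $\alpha$ has
  the same $a$ and $b$ as $\alpha'$, has length at most $nL$, and uses
  every transition at most $L$ times. Since $a(\alpha)\ge 2^L$,
  \[
    \val(\sigma_{t'})\le\val(\alpha)+2^{-L}\cdot 2H.
  \]

  Every transition of $\alpha$ has an unmarked occurrence in $uv$, so it
  occurs at least $L+1$ times after $uv$. We can therefore delete from
  $\sigma_t$ one occurrence of a transition for each of its occurrences
  in $\alpha$, and every transition of $\sigma_t$ still occurs in what
  remains. What remains is a collection of at most $nL+1$ factors of
  $\sigma$. Cut these further so that every transition of $\sigma_t$
  forms a factor on its own at least once. This gives at most $nL+2m+1$
  factors.

  Regard each factor as an arc from its first to its last state. The
  resulting multigraph on the states of $\sigma_t$ is weakly connected.
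  At every state, out-degree minus in-degree is the same as for a path
  from the end of $\alpha$ to the end of $\sigma$. By Euler's theorem the
  factors can be concatenated into such a path $\rho'$. Now $\alpha\rho'$
  is a rearrangement of the optimal path $\sigma_t$, and \eqref{eq:val}
  gives
  \[
    \val(\sigma_t)\ge\val(\alpha\rho')\ge\val(\alpha)-2^{-L}\cdot 2H(nL+2m+1).
  \]
  So $\val(\sigma_{t'})-\val(\sigma_t)\le\eta$, and \eqref{eq:close}
  follows by symmetry.

  For each state $q$ of $u$, choose a position $t$ of $u$ at $q$ and put
  $\tilde h(q)=-\val(\sigma_t)$. By~\eqref{eq:val}, the transition
  following any position $t$ maps $-\val(\sigma_t)$ to
  $-\val(\sigma_{t+1})$. By~\eqref{eq:close}, $\tilde h$ therefore
  satisfies each of the equations $h(q)-a(e)h(p)=b(e)$, for $e$ on $u$,
  up to an error of $(A+1)\eta$.

  Suppose that these equations have no exact solution, and take a minimal
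  unsolvable subsystem. It has at most $n+1$ equations. By Cramer's rule
  it has an integer combination, with coefficients of absolute value at
  most $(A+1)^n$, whose left-hand side vanishes and whose right-hand side
  is a non-zero integer. Evaluating this combination at $\tilde h$ gives
  $1\le(n+1)(A+1)^{n+1}\eta$, contradicting~\eqref{eq:L}. \qed
\end{proof}

\begin{theorem}\label{thm:flat}
  There is a number $s$, polynomial in the size of the machine, such that
  every path has an optimal rearrangement of the form
  \[
    \alpha_0\beta_1^{k_1}\alpha_1\cdots\beta_l^{k_l}\alpha_l,
  \]
  where the $\beta_j$ are simple cycles and
  $\alpha_0\beta_1\alpha_1\cdots\beta_l\alpha_l$ has length at most $s$.
\end{theorem}

\begin{proof}
  Take an optimal rearrangement $\pi$, and consider a maximal additive
  factor that is not calm. It contains a cycle with $b\ne0$ at some state
  $q$. If $b>0$, then the factor contains the first visit of $q$ in
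  $\pi$. Otherwise, moving the cycle to that visit would move it across a
  multiplying transition and increase the value. Likewise, if $b<0$, the
  factor contains the last visit of $q$. So there are at most $2n$ such
  factors. They are rigid, and they cut $\pi$ into at most $2n+1$ calm
  optimal paths. By Lemma~\ref{lem:calm}, $\pi$ is a concatenation of
  polynomially many rigid paths.

  A rigid factor $u$ can be rearranged without changing the value of
  $\pi$. Cut $u$ at the first visit of each state and remove cycles from
  the parts. This leaves a path of length at most $n^2$ that visits all
  states of $u$. The removed transitions form a circulation, which is a
  non-negative integer combination of at most $m$ simple cycles. Insert
  the appropriate power of each of these cycles into the short path. \qed
\end{proof}

It remains to decide whether the exponents can be chosen so as to give a
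witness. We cannot guess them, since they may have exponentially many
bits. Instead we guess a small solution of the linear constraints and a
direction in which to move away from it.

For a number $J\ge1$, put
\[
  N=(1+2sJB)^d,\qquad E=sJB+(N+4)H,\qquad \delta=A^{-2n}.
\]
Fix the least $J$ with $4(s+1)E\cdot2^{-J}<\delta$. Since $\log E$
depends only logarithmically on $J$, this $J$ is polynomial in the size
of the machine.

Guess a scheme from $q_0$ to $q_f$ as in Theorem~\ref{thm:flat}. For each
multiplying cycle, either guess an exponent below $J$ and write out the
power, or decide that the exponent is at least $J$. This gives a family
of paths
\[
  \pi(\vec{k})=\tau_0\,\gamma_1^{J+k_1}\,\tau_1\cdots\gamma_g^{J+k_g}\,\tau_g .
\]
Here $g\le s$ and the $\gamma_j$ are multiplying simple cycles. The
vector $\vec{k}$ over $\nat$ consists of $k_1,\dots,k_g$ followed by the
exponents of the additive cycles, which lie inside the $\tau_j$. So
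$a(\tau_j)$ does not depend on $\vec{k}$, and $b(\tau_j)$ is an affine
function of $\vec{k}$ with integer coefficients. The path $\pi(\vec{0})$
has length at most $sJ$.

The condition $\vec{c}(\pi(\vec{k}))=\vec{0}$ is a linear system
$C\vec{k}=\vec{c}_0$ with absolute row sums at most $2sJB$. Call a
solution over $\nat$ of $1$-norm at most $N$ a \emph{base}. Call a
solution of $C\vec{p}=\vec{0}$ over $\nat$ of $1$-norm at most $N$ a
\emph{period}.

Put $\varphi_j=b(\gamma_j)/(a(\gamma_j)-1)$ for $1\le j\le g$, and
$\varphi_0=\varphi_{g+1}=0$. Then $|\varphi_j|\le 2H$ and
$\val(\gamma_j^k)=\varphi_j(1-a(\gamma_j)^{-k})$. Let $D_j$ be the
inverse of the multiplier of the prefix of $\pi(\vec{k})$ that ends with
$\tau_j$. From~\eqref{eq:val} we obtain
\begin{equation}\label{eq:expand}
  \val(\pi(\vec{k}))=\sum_{j=0}^g D_j\,\varepsilon_j(\vec{k}),
  \qquad\text{where }
  \varepsilon_j(\vec{k})=b(\tau_j)+\varphi_{j+1}-a(\tau_j)\varphi_j .
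\end{equation}
Let $\varepsilon=(\varepsilon_0,\dots,\varepsilon_g)$, and let
$\varepsilon^\circ$ be the linear part of this affine map.

Suppose that $\xi$ is $\varepsilon(\vec{k}^0)$ for a base $\vec{k}^0$, or
$\varepsilon^\circ(\vec{p})$ for a period $\vec{p}$. Then
$|\xi_j|\le a(\tau_j)E$. Every non-zero $\xi_j$ has absolute value at
least $\delta$, and at least $1$ in the case of a period. Since
$a(\tau_j)D_j\le 2^{-J-k_j}D_{j-1}$, the following holds for all
$\vec{k}$ and $1\le i\le g$:
\begin{equation}\label{eq:tail}
  \sum_{j\ge i}D_j|\xi_j|\;\le\;2E\cdot2^{-J-k_i}D_{i-1}
  \;<\;\frac{\delta}{2(s+1)}\,2^{-k_i}D_{i-1}.
\end{equation}
In particular, if $\xi_i$ is the first non-zero entry of $\xi$, then
\begin{equation}\label{eq:lead}
  \sum\nolimits_jD_j\xi_j \text{ lies between }
  \tfrac12D_i\xi_i\text{ and }\tfrac32D_i\xi_i .
\end{equation}

\begin{lemma}\label{lem:ray}
  Some $\pi(\vec{k})$ is a witness if, and only if, there is a base
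  $\vec{k}^0$ for which one of the following holds:
  \begin{enumerate}[(a)]
  \item $\varepsilon(\vec{k}^0)$ is zero, or its first non-zero entry is
    positive;
  \item the first non-zero entry of $\varepsilon(\vec{k}^0)$ is negative
    and has index $i_0$, and there is a period $\vec{p}$ such that the
    first non-zero entry of $\varepsilon^\circ(\vec{p})$ is positive and
    has index $i$, and $p_j=0$ whenever $i_0<j\le i$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  In case (a), $\pi(\vec{k}^0)$ is a witness by \eqref{eq:expand}
  and~\eqref{eq:lead}. In case (b), the same two facts give, for
  $\lambda\in\nat$,
  \[
    \val(\pi(\vec{k}^0+\lambda\vec{p}))\ge
    -\tfrac32D_{i_0}|\varepsilon_{i_0}(\vec{k}^0)|+\tfrac12\lambda D_i .
  \]
  The ratio $D_i/D_{i_0}$ is at least $1$ if $i\le i_0$, and it does not
  depend on $\lambda$ otherwise. So large $\lambda$ give witnesses.

  Conversely, suppose that no base satisfies (a) or (b), and let
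  $C\vec{k}=\vec{c}_0$. By Pottier's bound,
  $\vec{k}=\vec{k}^0+\sum_{\vec{p}}\lambda_{\vec{p}}\vec{p}$ with a base
  $\vec{k}^0$, periods $\vec{p}$ and $\lambda_{\vec{p}}\in\nat$. Split
  \eqref{eq:expand} accordingly, with the $D_j$ taken at $\vec{k}$. As
  (a) fails, the first non-zero entry of $\varepsilon(\vec{k}^0)$ is
  negative, say with index $i_0$. The base thus contributes at most
  $-\delta D_{i_0}/2$.

  By~\eqref{eq:lead}, a period $\vec{p}$ contributes a positive amount
  only if the first non-zero entry of $\varepsilon^\circ(\vec{p})$ is
  positive, say with index $i$. As (b) fails, we then have $p_j\ge1$ for
  some $i_0<j\le i$, and we assign $\vec{p}$ to such a $j$. The entries
  of $\varepsilon^\circ(\vec{p})$ before index $j$ vanish, and the
  coefficients $\lambda_{\vec{p}}$ of the periods assigned to $j$ sum to
  at most $k_j$. By~\eqref{eq:tail}, all periods together contribute at
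  most
  \[
    \sum_{i_0<j\le g}k_j2^{-k_j}\frac{\delta}{2(s+1)}D_{j-1}<\frac{\delta}{2}D_{i_0}.
  \]
  Hence $\val(\pi(\vec{k}))<0$. \qed
\end{proof}

By Theorem~\ref{thm:flat}, if there is a witness at all, then one of the
families that can be guessed contains one. Bases, periods and the
coefficients of $\varepsilon$ have polynomially many bits. The conditions
of Lemma~\ref{lem:ray} can therefore be checked in non-deterministic
polynomial time, which proves Theorem~\ref{thm:np}.

\section{Undecidability}

In this section we prove Theorem~\ref{thm:sharp} and the second half of
Theorem~\ref{thm:dim}. As in Reichert's argument~\cite{HH14}, counters
store words. We write $[w]$ for the number whose digits are $w$, in a
base clear from the context. Appending a digit to $w$ is an affine update
of $[w]$.

\begin{proof}[of Theorem~\ref{thm:sharp}]
  Let $\Gamma=\{1,\dots,K-1\}$. It is undecidable, given $K$ and a finite
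  automaton over $(\Gamma\cup\{0\})^2$, whether the automaton accepts a
  word with first track $w0^z$ and second track $0^zw$, for some
  $w\in\Gamma^*$ and $z\in\nat$~\cite{ESS17}. The case of empty $w$ is
  decidable, so we may require $w\in\Gamma^+$.

  We work in base $K^2$ and identify the letter $(i,j)$ with the digit
  $Ki+j$. Let $R$ be the regular set of accepted words that start with a
  non-zero digit. The word with tracks $w0^z$ and $0^zw$ is the expansion
  of $[w](K^{2z+1}+1)$. So the question is whether
  $[w']=[w](K^{2z+1}+1)$ for some $w\in\Gamma^+$, $w'\in R$ and $z\in\nat$.

  Our machine starts with all counters zero and treats its multiplying
  counter $x$ in three phases. All numbers of repetitions are chosen
  non-deterministically.
  \begin{enumerate}
  \item Increment $s_1$ times, multiply by $K^2$ $z$ times, and decrement
    $s_2$ times.
  \item Multiply by $K^2$ $t_1$ times, append the digits of some
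    $w\in\Gamma^+$, and decrement $s_3$ times.
  \item Multiply by $K^2$ $t_2$ times, append the digits of some
    $w'\in R$, and decrement $s_4$ times.
  \end{enumerate}
  Four additive counters record $s_1-s_3$, $t_1-s_3$, $t_2-s_4$ and
  $s_1+Ks_2-s_4$. The target is that all five counters are zero.

  Suppose that the target is reached, and let $x_3$ be the value of $x$
  at the start of the third phase. Then
  $x_3K^{2(t_2+|w'|)}+[w']=s_4=t_2$. The left-hand side is negative if
  $x_3<0$ and exceeds $t_2$ if $x_3>0$. So $x_3=0$ and $s_4=[w']$. In the
  same way, $x$ is zero at the start of the second phase and $s_3=[w]$.
  It follows that $s_1=[w]$, $s_2=[w]K^{2z}$ and $[w']=[w](K^{2z+1}+1)$.
  Conversely, a solution of this equation gives a run to the target.

  For coverability, add a counter that holds $-x$ and an additive counter
  that holds the negated sum of the four additive counters. All seven
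  counters are non-negative iff they are all zero. \qed
\end{proof}

With three counters there is no room to test an equality by two opposite
inequalities on two stored words. We use two inequalities among three
words instead, arranged so that any error violates one of them.

\begin{lemma}\label{lem:three}
  Coverability is undecidable in dimension three with multipliers $1$
  and $2$.
\end{lemma}

\begin{proof}
  Consider a Minsky machine with two counters. Each instruction has a
  guard, $=0$ or $>0$, for each counter, and an update in $\{-1,0,1\}^2$
  that does not decrement a counter with guard $=0$. It is undecidable
  whether there is a non-empty run from the initial to the final state
  that starts and ends with both counters zero~\cite{Min67}.

  For $\vec{n}\ge(-1,-1)$, let
  $\langle\vec{n}\rangle=1\,0^{\vec{n}(1)+1}\,1\,0^{\vec{n}(2)+1}$. Our
  machine guesses a sequence of $\ell\ge 1$ instructions leading from the
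  initial to the final state, with updates
  $\vec{c}_1,\dots,\vec{c}_\ell$. It also guesses
  $\vec{n}_0,\dots,\vec{n}_\ell\in\nat^2$ such that
  $\vec{n}_0=\vec{n}_\ell=\vec{0}$ and $\vec{n}_{i-1}$ satisfies the
  guards of the $i$-th instruction. It stores $-[u]$, $[w]$ and $-[v]$ in
  its three counters, for the binary words
  \begin{align*}
    u&=\langle\vec{n}_0\rangle\,\langle\vec{n}_0+\vec{c}_1\rangle\cdots
       \langle\vec{n}_{\ell-1}+\vec{c}_\ell\rangle,\\
    w&=\langle\vec{n}_0\rangle\,\langle\vec{n}_1\rangle\cdots\langle\vec{n}_\ell\rangle,\\
    v&=\langle\vec{n}_1-\vec{c}_1\rangle\cdots
       \langle\vec{n}_\ell-\vec{c}_\ell\rangle\,\langle\vec{n}_\ell\rangle .
  \end{align*}
  Finite control suffices for this. The blocks that involve $\vec{n}_0$
  or $\vec{n}_\ell$ have bounded length. For $0<i<\ell$ and $j=1,2$, the
  machine appends $10^{1+\vec{c}_{i+1}(j)}$ to $u$, $10$ to $w$, and
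  $10^{1-\vec{c}_i(j)}$ to $v$. It then takes $\vec{n}_i(j)$ times a loop
  that appends $0$ to all three words. The loop is skipped for a guard
  $=0$ and taken at least once for a guard $>0$.

  The final state has a loop that adds $(1,-1,1)$. So $\vec{0}$ can be
  covered there iff $[u]\le[w]$ and $[v]\le[w]$. A run of the Minsky
  machine gives $u=v=w$.

  Conversely, assume both inequalities, and let
  $\vec{e}_i=\vec{n}_{i-1}+\vec{c}_i-\vec{n}_i$. Let $S$ be the sum of
  the sequence
  $\vec{e}_1(1),\vec{e}_1(2),\dots,\vec{e}_\ell(1),\vec{e}_\ell(2)$. Then
  $|u|=|w|+S$ and $|v|=|w|-S$. All three words start with $1$, so $S=0$
  and the lengths are equal. Numbering blocks from $0$, block $i$ of $u$
  is $\langle\vec{n}_i+\vec{e}_i\rangle$, and block $i-1$ of $v$ is
  $\langle\vec{n}_{i-1}-\vec{e}_i\rangle$.

  Suppose that the sequence has a non-zero entry, and take the first one.
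  It is not the last entry, because $S=0$. If it is negative, then $u$
  agrees with $w$ up to a run of zeros that is shorter in $u$ and is
  followed by a $1$. This gives $[u]>[w]$. If it is positive, the same
  reasoning gives $[v]>[w]$. So all $\vec{e}_i$ vanish, and the guesses
  form a run of the Minsky machine. \qed
\end{proof}

\section{Coverability in Dimension Two}

In this section we complete the proof of Theorem~\ref{thm:dim}.
Reachability for one counter is $\PSPACE$-hard~\cite{JK20}. Adding a
negated copy of the counter, as in~\cite{HH14}, reduces it to
coverability in dimension two. We turn to the upper bound.

Take a normal instance with counters $x$ and $y$ in which every state
lies on a path from $q_0$ to $q_f$. We write $a_x,b_x,\val_x$ and
$a_y,b_y,\val_y$, and speak of $x$-pumps and $y$-pumps. Every definition
and lemma below has a \emph{mirror image}, obtained by exchanging $x$ and
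$y$. A \emph{witness} is now a run from $q_0(0,0)$ that ends in $q_f$
with $x,y\ge0$. A configuration is \emph{winning} if $q_f(0,0)$ can be
covered from it. Winning configurations form an upward closed set, which
contains all those with $x,y\ge H$. We use the constants
\begin{gather*}
  K=HA^n,\qquad R=2(n+1)K^3B,\qquad F=4n^2KB,\\
  T_0=R+F+2H(H+2)+1,\qquad T_1=(K+H+4)H.
\end{gather*}
These and all later constants have polynomially many bits.

The plan is as follows. A deficit in $y$ can only be repaid by a
$y$-pump, and this has a price in terms of $x$. We show that, apart from
some easily recognised cases, a witness with a large deficit in $y$ stays
close to the line on which $x$ just pays for the deficit. Near that line
the machine behaves like a one-counter machine.

\subsubsection*{Prices.}
The \emph{cost} of a simple $y$-pump $D$ is $-b_x(D)/b_y(D)$ if
$a_x(D)=1$ and $b_x(D)<0$, and $0$ otherwise. The \emph{price} of $y$ in
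a state $q$ is
\[
  \mu_q=\inf\{\cost(D)\,a_y(\gamma)/a_x(\gamma):
  \gamma\text{ leads from $q$ to a simple $y$-pump }D\},
\]
with $\inf\emptyset=\infty$. Its mirror image is $\nu_q$.

We have $\mu_q=0$ if from $q$ one can reach a simple $y$-pump of cost
$0$, or a cycle $G$ with $a_x(G)>a_y(G)$ from which a $y$-pump can be
reached. If there is neither such a pump nor such a simple cycle $G$,
then removing simple cycles from $\gamma$ does not increase
$a_y(\gamma)/a_x(\gamma)$. In that case $\mu_q$ is $\infty$, or it is
attained by a simple path and is a positive fraction with numerator and
denominator at most $K$. So prices can be computed in polynomial space.
We call $q$ \emph{priced} if $0<\mu_q<\infty$.

\begin{lemma}\label{lem:rich}
  If $\mu_q<\infty$ and $x+\mu_q\min(y,0)\ge T_1$, then $q(x,y)$ is
  winning.
\end{lemma}

\begin{proof}
  We may assume $y\le0$. Let $\gamma$ be any simple path from $q$ to a
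  simple $y$-pump $D$ of positive cost, and let
  $\mu=\cost(D)a_y(\gamma)/a_x(\gamma)\le K$. Follow $\gamma$, and then
  take $D$ exactly $\lceil(H+a_y(\gamma)(H-y))/b_y(D)\rceil$ times.
  Afterwards the second counter is at least $H$, and the first is at
  least
  \[
    a_x(\gamma)(x+\mu y-H-\mu H)-H^2-H .
  \]
  This is at least $H$ if $x+\mu y\ge T_1$, which settles the case
  $\mu_q>0$.

  Now let $\mu_q=0$. After any simple path we have $x\ge T_1-H>2H$. A
  simple $y$-pump of cost $0$ does not decrease such an $x$. So if one is
  reachable, we iterate it and win. Otherwise we go to a simple cycle $G$
  as above. After $k$ iterations of $G$ we have $x\ge a_x(G)^k$, while
  $|y|=O(k\,a_y(G)^k)$. So eventually $x+K\min(y,0)\ge T_1$, and the
  first paragraph applies. \qed
\end{proof}

Let $\mathcal{X}$ be the one-counter machine with counter $y$ that is
obtained by storing $x$ in the control state and restricting it to
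$[-T_0,T_1]$. Let $n_{\mathcal X}$ be its number of states. The following
conditions and their mirror images are called \emph{shortcuts}.
\begin{enumerate}[(S1)]
\item Some $q(x,y)$ with $\mu_q=0$ and $x\ge T_1$ is reachable from
  $q_0(0,0)$.
\item Some simple $x$-pump $C$ with $a_y(C)=1$ passes through a state $q$
  with $\mu_q<\infty$ and $\cost(C)\,\mu_q<1$.
\item Some state $(q,x)$ of $\mathcal{X}$ lies on a pump of $\mathcal{X}$
  of length at most $n_{\mathcal X}$ and, when $y$ is ignored, $q(x)$ lies
  on a run from $q_0(0)$ that covers $q_f(0)$.
\end{enumerate}
Each shortcut implies that there is a witness. For (S1) this is
Lemma~\ref{lem:rich}. For (S2), iterating $C$ makes $x+\mu_q\min(y,0)$
arbitrarily large. For (S3), inserting copies of the pump into the run
makes the final value of $y$ arbitrarily large without changing that of
$x$. Shortcuts can be detected in polynomial space, by guessing cycles
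and using Lemma~\ref{lem:succinct}. \emph{From now on we assume that no
shortcut applies.}

\subsubsection*{Witnesses without Shortcuts.}
The \emph{balance} of a configuration $q(x,y)$ with $q$ priced is
$z=x+\mu_qy$. A transition $e$ between priced states $p$ and $q$ changes
the balance to
\begin{equation}\label{eq:balance}
  z'=a_x(e)z+g_ey+f_e,
\end{equation}
where $g_e=\mu_qa_y(e)-\mu_pa_x(e)$ and $f_e=b_x(e)+\mu_qb_y(e)$. We have
$|f_e|\le2KB$, and $g_e\ge0$ by the definition of prices. We call $e$
\emph{tight} if $g_e=0$. Otherwise $g_e\ge K^{-2}$.

\begin{lemma}\label{lem:balance}
  Suppose that all configurations of a run have priced states and
  $y\le-R$. Then its first balance $z$ and its last balance $z'$ satisfy
  $z\ge\min(z',0)-F$.
\end{lemma}

\begin{proof}
  For a transition that is not tight we have $g_ey+f_e\le-2nKB$. So the
  balance is bounded from above by the counter of a one-counter machine
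  with multipliers $a_x(e)$, offset $f_e$ for tight $e$, and offset
  $-2nKB$ for other $e$. By Lemma~\ref{lem:drift} it suffices to show
  that this machine has no simple pump.

  Let $C$ be a simple cycle with $a_x(C)=1$. If one of its transitions is
  not tight, its offsets have a negative sum. If all are tight, then
  multiplying the equations $g_e=0$ gives $a_y(C)=1$. So the price has a
  constant value $\mu>0$ along $C$, and the offsets sum to
  $b_x(C)+\mu b_y(C)$. If $b_y(C)>0$, this sum is at most $0$ because
  $\mu\le\cost(C)$. If $b_y(C)\le0<b_x(C)$, it is at most $0$ because
  (S2) fails. In the remaining case both summands are at most $0$. \qed
\end{proof}

\begin{lemma}\label{lem:both}
  No configuration on a witness has both $x<-T_0$ and $y<-T_0$.
\end{lemma}

\begin{proof}
  Suppose that there is one. By Lemma~\ref{lem:drift}, the rest of the
  witness visits a state on a simple $x$-pump and a state on a simple
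  $y$-pump. Let $t$ and $t'$ be the first such positions. By symmetry,
  assume $t\le t'$. Since (S1) and its mirror image fail, all states
  reachable from position $t$ have $\mu>0$, and all states reachable from
  position $t'$ have $\nu>0$.

  By Lemma~\ref{lem:drift}, we have $x<-T_0+2H$ at $t$, and
  $y<-T_0+2H\le-R$ up to $t'$. All states between $t$ and $t'$ are
  priced. By Lemma~\ref{lem:balance}, the configuration $q(x,y)$ at $t'$
  therefore satisfies
  \begin{equation}\label{eq:poor}
    x+\mu_qy<-T_0+2H+F<-2H(H+1).
  \end{equation}

  Let $\pi$ be the path taken from $t'$ on. Every pump, for either
  counter, that is reachable from $q$ has $a_x=a_y=1$, and every simple
  one has positive cost. Otherwise one of the two prices would be zero at
  that pump. Repeatedly cut simple cycles with $a_x=a_y=1$ out of $\pi$
  until a path $\pi^\circ$ without such a factor remains. No factor of
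  $\pi^\circ$ is a pump. For a removed cycle $C$, let $\gamma_C$ be the
  prefix of $\pi$ at whose end $C$ started. Lemma~\ref{lem:drift} for
  $\pi^\circ$ gives
  \begin{equation}\label{eq:removed}
    \val_x(\pi)\le2H+\sum_C\frac{b_x(C)}{a_x(\gamma_C)},\qquad
    \val_y(\pi)\le2H+\sum_C\frac{b_y(C)}{a_y(\gamma_C)} .
  \end{equation}

  Let $r$ be the minimum of $\cost(D)a_y(\gamma_D)/a_x(\gamma_D)$ over all
  prefixes $\gamma_D$ of $\pi$ and all simple $y$-pumps $D$ at the end of
  $\gamma_D$. Fix $D$ and $\gamma_D$ that attain it. The empty prefix
  takes part in the minimum, so $\mu_q\le r\le H$. We claim that every
  removed cycle $C$ satisfies
  \[
    b_x(C)/a_x(\gamma_C)+r\,b_y(C)/a_y(\gamma_C)\le0 .
  \]
  If $b_y(C)>0$, this follows from the minimality of $r$. If
  $b_x(C),b_y(C)\le0$, it is clear. Otherwise $C$ is an $x$-pump, and a
  violation of the claim means that
  \[
    \cost(C)\cost(D)\,\frac{a_x(\gamma_C)}{a_y(\gamma_C)}\,
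    \frac{a_y(\gamma_D)}{a_x(\gamma_D)}<1 .
  \]
  If $\gamma_C$ is a prefix of $\gamma_D$, this gives (S2) for $C$. If
  not, it gives the mirror image of (S2) for $D$. So the claim holds.

  The witness ends with non-negative counters, so $x+\val_x(\pi)\ge0$ and
  $y+\val_y(\pi)\ge0$. Add $r$ times the second inequality to the first,
  and use \eqref{eq:removed}, the claim and $y<0$. This gives
  \[
    0\le x+ry+2H(1+r)\le x+\mu_qy+2H(H+1),
  \]
  contradicting~\eqref{eq:poor}. \qed
\end{proof}

Put $T'=T_0+K(T_0+B)+F$, $T''=K(T'+AT_1+B)+B$ and
$T_2=T''+2n_{\mathcal X}B$.

\begin{lemma}\label{lem:strip}
  Every configuration on a witness with $y<-T_2$ has a priced state and
  balance at least $-T_2$.
\end{lemma}

\begin{proof}
  Let $t$ be its position, and let $t'$ be maximal such that $y<-T_0$
  throughout $[t,t']$. Then $y\ge-T_0-B$ at $t'$. Throughout $[t,t']$ we
  have $x\ge-T_0$ by Lemma~\ref{lem:both}, and $\mu<\infty$ by
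  Lemma~\ref{lem:drift}. The positions in $[t,t']$ with priced states
  form a final segment, and by Lemma~\ref{lem:balance} their balance is
  at least $-T'$. So we are done if the state at $t$ is priced.

  Otherwise let $u\in[t,t']$ be the last position with $\mu=0$. As (S1)
  fails, $x<T_1$ throughout $[t,u]$. We have $y\ge-T''$ at $u$. This is
  clear if $u=t'$. If $u<t'$, then at $u+1$ we have $x\le AT_1+B$ and
  balance at least $-T'$, hence $y\ge-K(T'+AT_1+B)$, and a step increases
  a negative counter by at most $B$. The part of the witness from $t$ to
  $u$ is a run of $\mathcal{X}$. As (S3) fails, none of its factors is a
  pump of $\mathcal{X}$. Lemma~\ref{lem:drift} for $\mathcal{X}$ now gives
  $y\ge-T_2$ at $t$, a contradiction. \qed
\end{proof}

\subsubsection*{The Algorithm.}
Ignore $x$ for a moment, and suppose that $q_f(0)$ can be covered from
$q(y)$, where $y\ge-T_2$. Then this is possible within
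$\ell=n(A^n(T_2+H)+3H+2)$ steps. Indeed, if a simple $y$-pump is
reachable, we go there, raise $y$ to $H$ and finish along a simple path.
Otherwise the covering run stays at or above $-2H$ by
Lemma~\ref{lem:drift}. We then remove repeated configurations, and finish
along a simple path as soon as $y\ge H$. Put $T_3=\ell B$. A
configuration $q(x,y)$ is \emph{rich} if it satisfies one of the
following conditions or a mirror image:
\begin{itemize}
\item $x\ge T_3$, $y\ge-T_2$, and $q_f(0)$ can be covered from $q(y)$
  when $x$ is ignored;
\item $q$ is priced, $y\le0$, and the balance is at least $T_1$.
\end{itemize}
Rich configurations are winning, by the choice of $T_3$ and by
Lemma~\ref{lem:rich}.

Let $\mathcal{Y}$ be the one-counter machine with counter $y$ whose
states are the pairs $(q,z)$ with $q$ priced and $z\in\zint+\mu_q\zint$,
$-T_2\le z\le AT_1+2KB$. Its transitions are the tight transitions, which
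update $z$ according to~\eqref{eq:balance}. Since $q$, $z$ and $y$
determine $x$, a run of $\mathcal{Y}$ that starts in a configuration of
our machine is a run of our machine. Put
\[
  T_4=K^2(T_2+AT_1+2KB),\qquad T_5=A(T_1+T_3+KT_4)+B,
\]
and call a configuration \emph{bounded} if $|x|,|y|\le T_5$.

The algorithm starts in $q_0(0,0)$ and moves non-deterministically among
bounded configurations. A move is a transition, or a run of $\mathcal{Y}$
or of its mirror image. The algorithm accepts if the current
configuration covers $q_f(0,0)$ or is rich. It also accepts if, from the
current configuration, $\mathcal{Y}$ can reach a state with $z\ge T_1$
with $y\le0$, or if the mirror image of this holds. By
Lemma~\ref{lem:succinct} and Savitch's theorem this takes polynomial
space. The algorithm accepts only if there is a witness.

Conversely, take a witness and cut it off at its first rich
configuration, if there is one. By Lemma~\ref{lem:strip}, every
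configuration on it that is not rich satisfies
\[
  -T_2\le x,y<T_3,\qquad\text{or}\qquad y<-T_2\ \text{ and }\ -T_2\le z<T_1,
\]
or the mirror image of the latter. Call such a configuration
\emph{$y$-deep} if $y<-T_4$, and \emph{$x$-deep} if $x<-T_4$. If it is
neither, then it and its successor are bounded.

A $y$-deep configuration has $x=z-\mu_qy>0$. Its successor has $y<-T_2$,
and so is not $x$-deep. By Lemma~\ref{lem:strip} the successor has a
priced state and balance at least $-T_2$. By \eqref{eq:balance} and the
choice of $T_4$, the transition to it is tight, and its balance is at
most $AT_1+2KB$.

Hence a maximal sequence of consecutive $y$-deep configurations, together
with the next configuration, is a run of $\mathcal{Y}$. This run starts
in a bounded configuration, because the preceding one is not deep in
either sense. If it ends with $z\ge T_1$, the algorithm accepts.
Otherwise it ends with $y\ge-T_4$, since a configuration with $y<-T_4$
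and $-T_2\le z<T_1$ is not rich and would be $y$-deep. It then ends in a
bounded configuration and is a single move. The same holds for $x$-deep
configurations. So the algorithm can follow the witness and accept. This
completes the proof of Theorem~\ref{thm:dim}.

\section{Concluding Remarks}

When the number of reset counters is unrestricted, the number of
multiplying counters determines the complexity. Coverability is
$\NP$-complete with at most one and undecidable with two. Reachability is
$\NP$-complete with none and undecidable with one. It is also essential
in Theorem~\ref{thm:np} that updates are affine. A single final update
$x\mapsto-x^2$ turns the condition $x\ge0$ into $x=0$, so that
Theorem~\ref{thm:sharp} applies. When all counters may be multiplied,
coverability is decidable exactly up to dimension two.

We have not classified the problems with respect to both numbers of
counters at once. We leave open coverability with two multiplying
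counters and one to four reset counters, and reachability with one
multiplying counter and one to three reset counters.

\appendix
\section{Missing Proofs from Section~\ref{sec:prelim}}

\subsection{Proof of Lemma~\ref{lem:normal}}

Let the source be $q(\vec{v})$ and the target $q'(\vec{v}')$. We annotate
each state with a vector $\vec{s}\in\{-1,0,1\}^d$, where $\vec{s}(i)$ is
the sign of the product of the multipliers still to be applied to counter
$i$. The new counter $i$ will hold $\vec{s}(i)$ times the old one.

For a transition $(p,\vec{a},\vec{b},p')$ and a sign vector $\vec{s}'$,
put $\vec{s}(i)=\operatorname{sgn}(\vec{a}(i))\,\vec{s}'(i)$. Introduce a
transition from $(p,\vec{s})$ to $(p',\vec{s}')$ that acts on counter $i$
by
\[
  x\mapsto\max(1,|\vec{a}(i)|)\,x+\vec{s}'(i)\vec{b}(i).
\]
This preserves the intended relation between old and new counters. In
particular, if $\vec{a}(i)=0$, then $\vec{s}(i)=0$ and the new counter is
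zero before the step. Add a state $q_0$ with a transition to each
$(q,\vec{s})$ that adds $\vec{s}(i)\vec{v}(i)$ to every counter $i$. Add
a state $q_f$ with a transition from $(q',(1,\dots,1))$ that subtracts
$\vec{v}'$.

Every path from $q$ to $q'$ has exactly one annotation that ends in
$(1,\dots,1)$, so the two instances are equivalent. Reset counters have
become additive. In fixed dimension the construction takes polynomial
time.

Along a path, the sign of a reset counter changes at most once, from $0$
to $1$. With at most one multiplying counter, a path therefore uses at
most $3d$ sign vectors. We guess these and build only the corresponding
part of the machine. \qed

\subsection{Proof of Lemma~\ref{lem:drift}}

Consider an additive factor of $\pi$. Jump to the last visit of its first
state, take one transition, and repeat. This splits the factor into at
most $n-1$ transitions and some cycles that are factors of $\pi$. These
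cycles have $b\le0$, so the factor has $b\le(n-1)B$.

Now write $\pi=\sigma_0e_1\sigma_1\cdots e_k\sigma_k$ with additive paths
$\sigma_j$ and multiplying transitions $e_j$. By~\eqref{eq:val},
\[
  \val(\pi)=b(\sigma_0)+\sum_{j=1}^k\frac{b(e_j)+b(\sigma_j)}{a(e_1)\cdots a(e_j)}
  \le H\sum_{j\ge0}2^{-j}=2H. \qquad\qed
\]

\subsection{Proof of Lemma~\ref{lem:succinct}}

By Savitch's theorem we may use non-determinism. Let the source be
$p(y_0)$ and the target $q(y_1)$, and put $Y=\max(|y_0|,|y_1|,B)$. The
numbers $n$, $H$ and $Y$ have $O(\ell)$ bits. A pump of length at most
$n$ can be guessed one transition at a time.

Consider coverability first. If a path from $p$ to $q$ meets such a pump,
the answer is yes. Otherwise, by Lemma~\ref{lem:drift}, a covering run
never goes below $-Y-2H$. Once the counter is at least $Y+H$, any simple
path to $q$ covers the target. So it suffices to search among
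configurations of $O(\ell)$ bits. Negating the counter gives the variant
with $\le$.

For reachability, call a configuration \emph{small} if its counter has
absolute value at most $Y+2H+B$. We allow a \emph{jump} from a small
configuration $c$ to a small configuration $r(y)$ if two conditions hold:
\begin{itemize}
\item $r$ lies on a pump of length at most $n$, say with $b=\beta$;
\item $c$ reaches some $r(y')$ with $y'\le y$ and $y'\equiv y\pmod\beta$.
\end{itemize}
The second condition is a coverability question for the machine that
stores the counter modulo $\beta$ in its state. If a jump is allowed,
then $c$ reaches $r(y)$ by iterating the pump. We also allow the
analogous jumps for the negated counter.

It remains to show that every run from $p(y_0)$ to $q(y_1)$ can be
replaced by transitions and jumps between small configurations. Consider
a maximal interval of the run in which the counter is below $-Y$, and
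suppose that it contains a configuration that is not small. Since
$Y\ge B$, the configurations $c$ just before and $c'$ just after the
interval have counter values in $[-Y,Y]$. Let $t$ be the last position in
the interval that is not small. At $t+1$ the counter is below $-Y-2H$,
and all configurations from there to $c'$ are small. By
Lemma~\ref{lem:drift}, one of them has its state on a simple pump, and
the part of the run from $c$ to this configuration is a jump. Intervals
above $Y$ are treated in the same way. \qed

\end{document}
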